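# The Critical Log-Hyperconvexity Index for the Pluricomplex Green Function

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

Let $\Omega$ be a bounded domain in $\mathbb C^n$, $n\ge2$. We write $\delta(z)$ for the distance from $z$ to $\partial\Omega$, and $d^c=i(\bar\partial-\partial)$. The domain is hyperconvex if it carries a negative continuous plurisubharmonic (psh) function $\rho$ tending to $0$ at $\partial\Omega$. The pluricomplex Green function with pole $w$ is
$$g(z,w)=g_w(z)=\sup\{u(z):\ u\text{ is psh in }\Omega,\ u<0,\ u\le\log|\cdot-w|+O(1)\}.$$
On a hyperconvex domain, $g_w$ is continuous off $w$ and tends to $0$ at $\partial\Omega$, and $(dd^cg_w)^n$ is $(2\pi)^n$ times the Dirac mass at $w$, see [D]. Since $g$ need not be symmetric, a pole tending to the boundary is a separate matter. In that case $g_w\to0$ in $L^p$, see [B-P], and also in capacity, the mode of convergence studied by Xing [X], see [Cz].

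We ask how fast $\rho$ has to decay in order that this improves to
$$g(\cdot,w)\to0\quad\text{locally uniformly in }\Omega\text{ as }w\to\partial\Omega.\tag{0.1}$$
The problem of (0.1) goes back to [Co] and [C-C-W], and is listed in [D-G-Z]. Herbort [H1] proved (0.1) when $\rho$ is Hölder continuous. His estimates were refined in [B2] and [Ch], and slower decay was treated in [H2].

Chen and Zheng [C-Z] introduced the *log-hyperconvexity index* $\alpha_l(\Omega)$. It is the supremum of all $\alpha\ge0$ for which some negative continuous psh function satisfies $-\rho\le C|\log\delta|^{-\alpha}$ near $\partial\Omega$. Their estimates give (0.1) when
$$\alpha_l(\Omega)>\tfrac12\Big(n-1+\sqrt{(n-1)(n+3)}\Big),$$
which is the weakest decay condition known to us. The later work [C-X] on the Bergman distance uses only an inclusion keeping the sublevel sets of $g_w$ away from the boundary, which does not give (0.1).

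We find the exact critical value. **Property (0.1) holds whenever $\alpha_l(\Omega)>n-1$, and for every $n\ge2$ it fails on some domain with $\alpha_l(\Omega)=n-1$.**

In section 1 we prove the first assertion, under an integral condition and with a rate. The tool is Xing's inequality, which controls capacity by Monge–Ampère mass. Herbort and Błocki combine an inequality of this kind with one application of Walsh's translation argument [W], and bound the resulting boundary error by a barrier. We regard that error as a new psh function with the same total mass as $g_w$, and apply the inequality to it again, at infinitely many scales. In section 2 we show that the exponent $n-1$ cannot be lowered.

## 1. Uniform convergence of the Green function

In this section $\Omega$ is hyperconvex and has diameter at most $1$. A dilation affects neither (0.1) nor $\alpha_l$. Thus $\delta\le1/2$, and comparison with balls gives
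$$\log|z-w|\le g(z,w)\le\log\big(|z-w|/\delta(w)\big).\tag{1.1}$$

We use the following special case of [X, Lemma 1]; see also [B1]. If $u,v$ are bounded negative psh functions, $u\to0$ at $\partial\Omega$ and $v\ge-M$, then
$$\int_\Omega(-u)^n(dd^cv)^n\le(n!)^2M^{n-1}\int_\Omega(-v)(dd^cu)^n.\tag{1.2}$$
For $0<r<\delta(z)$ put $\mathcal M_ru(z)=\max\{u(\zeta):|\zeta-z|\le r\}$. The second estimate in the next lemma is due to Herbort and Błocki, see [B2].

**Lemma 1.** *If $u$ is as in (1.2), then*
$$|\mathcal M_ru(z)|^n\le\frac{(n!)^2}{(2\pi)^n}\,|\log r|^{n-1}\int_\Omega|g_z|\,(dd^cu)^n.$$
*If $w\ne z$, then $|\mathcal M_rg_w(z)|^n\le(n!)^2|\log r|^{n-1}|g(w,z)|$.*

*Proof.* Take $v=\max(g_z,\log r)$ in (1.2). The measure $(dd^cv)^n$ has mass $(2\pi)^n$ and is carried by $\{g_z=\log r\}$. By (1.1) this set lies in $\overline B(z,r)$, and the first estimate follows. For the second, take $u=\max(g_w,-T)$ and let $T\to\infty$. ∎

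Fix $w$. For $0<t<\delta(w)$ define
$$H_t=\sup\{u\text{ psh in }\Omega:\ u\le0,\ \ u\le g_w\text{ on }\{\delta<t\}\}.$$
The upper regularization of $H_t$ is a competitor, so $H_t$ is psh. It equals $g_w$ on $\{\delta<t\}$. Also $H_t\ge\inf_{\{\delta<t\}}g_w$, so $H_t$ is bounded and tends to $0$ uniformly as $t\to0$.

By balayage [B-T], $(dd^cH_t)^n=0$ on $\{\delta>t\}$. By Stokes' theorem its total mass is $(2\pi)^n$. With
$$\omega_z(t)=\sup\{|g_z(\zeta)|:\ \delta(\zeta)\le t\},$$
Lemma 1 therefore gives
$$|\mathcal M_rH_t(z)|^n\le(n!)^2|\log r|^{n-1}\omega_z(t).\tag{1.3}$$

**Lemma 2.** *Let $0<s\le t\le\delta(w)^2/5$ and $\delta(z)>s$. Then*

(i) *$g_w(z)\ge2\mathcal M_sg_w(z)+H_{2s}(z)$, provided $|z-w|>2s$;*

(ii) *$H_{2t}(z)\ge2\mathcal M_sH_{3t}(z)+H_{2s}(z)$.*

*Proof.* Note that $t\le\delta(w)/10$. Fix a vector $\xi$ with $|\xi|\le s$.

(i) The function $\phi=2g_w(\cdot+\xi)+H_{2s}$ is psh on $\{\delta>s\}$. On $\{s<\delta<2s\}$ we have $\phi\le H_{2s}=g_w$. On $\partial B(w,2s)$, (1.1) gives
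$$\phi\le2\log\big(3s/\delta(w)\big)\le\log2s\le g_w.$$
Since $g_w$ is maximal off $w$, we get $\phi\le g_w$ on $\{\delta>s\}\setminus\overline B(w,2s)$.

(ii) Put $\phi'=2H_{3t}(\cdot+\xi)+H_{2s}$. If $s<\delta(\zeta)<2t$, then $\delta(\zeta+\xi)<3t$ and $|\zeta-w|>2s$. Hence $\phi'(\zeta)=\phi(\zeta)\le g_w(\zeta)$. So the function equal to $\max(g_w,\phi')$ on $\{\delta>s\}$ and to $g_w$ on $\{\delta<2t\}$ is well defined and psh. It is a competitor for $H_{2t}$, whence $\phi'\le H_{2t}$.

Taking the maximum over $\xi$ proves both assertions. ∎

The factor $2$ in (ii) does not multiply the last term, so the inequality can be iterated without loss. This yields a substitute for the symmetry of $g$.

**Theorem 1.** *There is a constant $A_n$, depending only on $n$, such that for $0<\varepsilon\le\min\{\delta(z),\delta(w),|z-w|\}$,*
$$|g(z,w)|\le A_n\big(|\log\varepsilon|^{n-1}|g(w,z)|\big)^{1/n}+A_n\int_0^\varepsilon\Big(\frac{\omega_z(t)}{|\log t|}\Big)^{1/n}\frac{dt}t.$$

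*Proof.* Put $t_0=\varepsilon^2/9$ and $t_{k+1}=t_k^2$. Apply Lemma 2(i) with $s=t_0$, and then Lemma 2(ii) with $(s,t)=(t_{k+1},t_k)$ for $k=0,1,\dots$. Since $H_{2t_k}(z)\to0$, we obtain
$$g_w(z)\ge2\mathcal M_{t_0}g_w(z)+2\sum_{k\ge0}\mathcal M_{t_{k+1}}H_{3t_k}(z).$$
The first term is estimated by Lemma 1, as $|\log t_0|\le6|\log\varepsilon|$.

If $\omega$ is nondecreasing, $c\ge1$ and $c\sqrt s<1$, then
$$\big(|\log s|^{n-1}\omega(cs)\big)^{1/n}\le2\int_{cs}^{c\sqrt s}\Big(\frac{\omega(t)}{|\log t|}\Big)^{1/n}\frac{dt}t.\tag{1.4}$$
By (1.3) and (1.4), the $k$-th term of the series is at most a dimensional constant times the integral in the theorem taken over $(3t_k,3\sqrt{t_k})$. These intervals are disjoint and lie in $(0,\varepsilon)$. ∎

**Theorem 2.** *Suppose that $\rho$ is negative, continuous and psh in $\Omega$, and that $-\rho\le\omega(\delta)$ near $\partial\Omega$, where $\omega$ is nondecreasing and*
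$$I(\varepsilon)=\int_0^\varepsilon\Big(\frac{\omega(t)}{|\log t|}\Big)^{1/n}\frac{dt}t<\infty$$
*for small $\varepsilon$. Then for each compact $K\subset\Omega$ there is $C$ such that*
$$\sup_K|g(\cdot,w)|\le C\,I\big(\sqrt{\delta(w)}\big)$$
*for all $w$ near $\partial\Omega$. In particular, if $\omega(t)=C|\log t|^{-\alpha}$ with $\alpha>n-1$, then*
$$\sup_K|g(\cdot,w)|=O\big(|\log\delta(w)|^{-(\alpha-n+1)/n}\big).$$

*Proof.* Choose $r>0$ such that the closed $r$-neighbourhood $K'$ of $K$ lies in $\Omega$, and $A$ such that $A\rho<\log r$ on $K'$. For $z\in K$, consider the function equal to $\log|\cdot-z|$ on $B(z,r)$ and to $\max(\log|\cdot-z|,A\rho)$ elsewhere. It is a competitor for $g_z$, so $|g_z|\le A|\rho|$ off $K'$.

Hence $\omega_z(t)\le A\omega(t)$ for small $t$, and $|g(w,z)|\le A\omega(\delta(w))$ for $w$ near $\partial\Omega$. Apply Theorem 1 with $\varepsilon=\delta(w)$, and use (1.4) with $c=1$ for the first term. ∎

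Theorem 1 also extends the sublevel set estimate of [C-Z] to all $\alpha>n-1$, with a larger exponent.

**Corollary 1.** *Let $\varrho$ be the relative extremal function of a closed ball in $\Omega$, and suppose that $|\varrho|\le C|\log\delta|^{-\alpha}$ with $\alpha>n-1$. Then there is $C'$ such that, for all $w\in\Omega$,*
$$\{g_w\le-1\}\subset\big\{|\varrho|\le C'|\varrho(w)|^{(\alpha-n+1)/(\alpha+1)}\big\}.$$

*Proof.* It is shown in [C-Z, Section 2], using only the assumed bound on $\varrho$, that
$$|g(\zeta,z)|\le A|\varrho(\zeta)|\quad\text{if }|\varrho(\zeta)|\le\tfrac12|\varrho(z)|,\qquad\text{where }A=C''|\varrho(z)|^{-1-1/\alpha}.$$
Let $g(z,w)\le-1$ and $\eta=|\varrho(w)|$. We may assume $|\varrho(z)|>2\eta$. Put $\varepsilon=\exp(-M\eta^{-1/\alpha})$. If the constant $M$ is large, then $e\varepsilon\le\min\{\delta(z),\delta(w)\}$ and $|\varrho|\le\eta$ on $\{\delta\le\varepsilon\}$.

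If $|z-w|\ge\varepsilon$, Theorem 1 shows that $A\eta^{(\alpha-n+1)/\alpha}$ is bounded below by a positive constant. If $|z-w|<\varepsilon$, then (1.1) gives $1\le|g(w,z)|\le A\eta$, and the same bound holds. This is the assertion. ∎

## 2. Sharpness of the exponent $n-1$

Some decay assumption is indispensable for (0.1), and the next theorem shows that the one in Theorem 2 is nearly the weakest possible.

**Theorem 3.** *Let $n\ge2$, and let $\omega$ be a positive nondecreasing function on $(0,\infty)$ with*
$$\limsup_{t\to0}\ \omega(t)|\log t|^{n-1}=\infty.$$
*Then there are a bounded hyperconvex domain $\Omega\subset\mathbb C^n$ containing $0$, a negative continuous psh exhaustion function $\rho$, and points $w_j\in\Omega$ converging to a boundary point, such that*
$$-\rho\le\max\big(\omega(\delta),A\sqrt\delta\big)\qquad\text{and}\qquad g(0,w_j)\le-\tfrac14\quad\text{for all }j.$$
*Here $A$ is an absolute constant.*

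We bound $g$ from above by an analytic disc that passes many times through the pole. This is the easy half of Poletsky's disc formula [P]. We then attach a thin tube around the disc to a fixed domain, in the spirit of [J-P]. The disc meets the pole $d^{n-1}$ times, the tube has width about $e^{-Md}$, and on it $|\rho|$ is of order $d^{1-n}$. These three numbers account for the exponent. Each new tube is perforated so as to miss the earlier ones.

Write $z=(x,z',y)$, where $x=z_1$, $y=z_n$, and $z'$ is absent if $n=2$. Put
$$Z=\{|x|^2+|y|^2\le25,\ |z'|\le1\},\qquad\varphi=|x|^2+|y|^2-1,\qquad w_0=(0,0,2),$$
$$p=1-\frac{y^2}4,\qquad h=2\log\Big|\frac xp\Big|,\qquad b=\Big|\frac{3(y-2)}{9-2y}\Big|,$$
$$\Gamma=\{z\in Z:|x|=|p|,\ |y|\le3\},\qquad\Sigma=\Gamma\cap\{y=0\},\qquad\Sigma_0=\Sigma\cap\{z'=0\}.$$
Note that $b=2/3$ at $y=0$ and $b=1$ for $|y|=3$. We use $h$ only for $|y|\le3/2$. Since $-2\log(1-s/4)\le3s/4$ on $[0,9/4]$,
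$$h\le\varphi-|y|^2/4\qquad(|y|\le3/2).\tag{2.1}$$
In particular $\varphi>0$ on $\Gamma\setminus\Sigma$.

A *weight* is a finite product $F=\prod|Q_i|^{\beta_i}$, where $\beta_i>0$ and the $Q_i$ are nonzero polynomials with $|Q_i|\le1$ on $Z$. If $E\subset Z$ is compact, we call $(E,F)$ *admissible* when
$$F>\tfrac9{10}\ \text{ on }\Sigma_0\cup\{w_0\},\qquad F<|y/3|^4\,b\ \text{ on }E\cap\Gamma.\tag{2.2}$$

**Lemma 3.** *Let $(E,F)$ be admissible, let $O$ and $O'$ be neighbourhoods in $Z$ of $\Gamma$ and $\Sigma$ respectively, and let $0<\varepsilon<1$. Let $Y\subset Z\cap\{z'=0\}$ be a compact set on which $y\ne0$, $p\ne0$ and $|x|\ne|p|$. Then there is $L$ such that, for every large integer $d$, there exist a continuous function $u:Z\to[-1,0]$, a compact set $S\subset O\setminus E$ and a weight $F'$ with the following properties.*

(i) *$u$ is psh in the interior of $\{u<0\}$. Moreover $u\le\min(\varphi,0)$, with equality off $S$, and $u\ge-\varepsilon$ on $S$.*

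(ii) *$F'>1-\varepsilon$ on $Y$, and $F'<\varepsilon$ on $S\setminus O'$.*

(iii) *$u(w_0)<0$. If a bounded open set contains the interior of $\{u<0\}$, then its component containing $0$ also contains $w_0$, and the Green function of that component satisfies $g(0,w_0)\le-1/4$.*

(iv) *If $\sigma$ is the distance to $\{u=0\}$, then $|u|\le e^{Ld}\sigma$ and $|u|\le\max(Ld^{1-n},A\sqrt\sigma)$, where $A\ge2$ is an absolute constant.*

*Proof.* **Choice of parameters.** Shrink $O$ so that the second inequality in (2.2) holds on $E\cap O\cap\{|y|\le3\}$. That inequality also shows $E\cap\Sigma=\emptyset$. Choose $0<\eta<\min(\varepsilon,1/10)$ and then $0<a<1/(4n)$ so small that the set
$$N=\{z\in Z:\ |y|\le4\eta,\ |h|\le\eta\}$$
lies in $(O\cap O')\setminus E$, and
$$b<\tfrac7{10}\ \text{ for }|y|\le4\eta,\qquad F>\tfrac9{10}\ \text{ on }N\cap\{|z'|\le4na\}.\tag{2.3}$$

Take a smooth function $\chi_1(x,y)$ with values in $[0,1]$, equal to $1$ on $\Sigma$ and supported in $\{|y|<\eta,\ |h|<\eta\}$. For small $\varepsilon_1>0$ the function $v=\varphi-\varepsilon_1\chi_1$ is strictly psh in $(x,y)$, and $v<0=h$ on $\Sigma$. Choose $0<\tau<\eta^2/16$ such that
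$$v<h\quad\text{on }W=\{|y|<3\tau,\ |h|<3\tau\}.$$

Next take a smooth function $\chi(x,y)$ with values in $[0,1]$ such that
$$\chi=1\ \text{ on }\{|y|\ge3/2\}\cup\{2\tau\le|y|\le3/2,\ |h|\le\tau\},$$
$$\chi=0\ \text{ on }\{|y|\le\tau\}\cup\{|y|\le5/4,\ |h|\ge2\tau\}.$$
Choose $0<\varepsilon_2<\eta^2/16$ such that $v-\varepsilon_2\chi$ is psh near $Z$. We take $\varepsilon_1,\varepsilon_2$ so small that the gradients of $v$ and $v-\varepsilon_2\chi$ are at most $11$ on $Z$. By (2.1),
$$v=\varphi\ge\eta^2/8\qquad\text{wherever }|y|\ge\eta\text{ and }\chi>0.\tag{2.4}$$

Two parameters remain: a large number $M$, and the integer $d$, which is taken large after $M$ is fixed. The positive constants $c,C,C_1,C_2$ below depend on neither.

**The curve.** Put $m=d^{n-1}$, $R=9/(2\eta)$, $a_1=1$, and $a_k=a$ for $1<k<n$. Define
$$\zeta_k=\frac{z_k}{a_kp}\quad(k<n),\qquad\zeta_n=\frac yR,\qquad\widetilde P=(\zeta_k^d-\zeta_{k+1})_{1\le k<n}.$$
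Then $P=B^{-d}p^d\widetilde P$ is a polynomial map. We fix $B$, independently of $d$, so that $|P|\le1$ on $Z$. The function $q=d^{-1}\log|P|$ is psh, and $q\le0$ on $Z$.

For $|y|\le3/2$ the $\zeta_k$ and their gradients are bounded on $Z$, and $|\zeta_k|^{d-1}\le C+|\widetilde P|$. Hence $|\nabla\widetilde P|\le Cd(1+|\widetilde P|)$, and
$$|q|+|\nabla q|\le C\big(1+1/|\widetilde P|\big)\qquad(|y|\le3/2).\tag{2.5}$$

Suppose that $\tau\le|y|\le3$, $p\ne0$ and $|\widetilde P|\le c$. Descending induction on $k$ in the relations $|\zeta_k|^d=|\zeta_{k+1}|+O(|\widetilde P|)$ gives
$$\big|\log|\zeta_k|-d^{k-n}\log|y/R|\big|\le C|\widetilde P|.\tag{2.6}$$
As $h=2\log|\zeta_1|$, there is $C_1$ such that
$$|\widetilde P|\ge c\min(1,|h|)\qquad\text{if }\tau\le|y|\le3/2\text{ and }|h|\ge C_1/m.\tag{2.7}$$

**The tube.** Put $\Phi_1=v-\varepsilon_2/2+q/M$, and
$$\Phi=\Phi_1\ \text{ where }\chi=1,\qquad\Phi=\max(v-\varepsilon_2\chi,\Phi_1)\ \text{ where }\chi<1.$$
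Then $\Phi\le v$, with equality where $\chi=0$.

A boundary point of $\{\chi=1\}$ outside $W$ satisfies $\tau\le|y|\le3/2$ and $|h|\ge\tau$. By (2.5) and (2.7), $q/M>-\varepsilon_2/2$ there, so $\Phi=\Phi_1$ near that point. Thus $\Phi$ is psh and continuous, with $-\infty$ allowed, near each point outside $W$. In $W$ we have $\Phi<h$. Therefore $\max(\Phi,h)$ is continuous and psh for $|y|<3/2$.

Let
$$T=\{z\in Z:\ \eta\le|y|\le3,\ \Phi\le0<\varphi\}.$$
On $T$ we have $\chi>0$. By (2.4) it follows that $\varphi\ge\eta^2/8$, that $\chi=1$, and that
$$q/M\le-\eta^2/16\quad\text{on }T.\tag{2.8}$$
So $T$ is compact, and $|p^d\widetilde P|\le e^{-cMd}$ on $T$.

If $|p|\ge e^{-cM/2}$ at a point of $T$, then $|\widetilde P|\le e^{-cMd/2}$, and (2.6) shows that $|\zeta_k|$ is close to $1$ for $k<n$. Otherwise $|z_k/a_k|^d\le e^{-cMd}+C|p|^{d-1}$, so $p$ and the $z_k$ with $k<n$ are all small. Hence, for large $M$ and $d$, the set $T$ lies in any prescribed neighbourhood of
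$$\Lambda=\{|z_k|=a_k|p|\ \ (k<n),\ \ \eta\le|y|\le3\}\subset\Gamma.$$
The only zero of $b$ on $\Lambda$ is $w_0$, where $F>0$. We may therefore assume that
$$T\subset O,\qquad\max(b,F)\ge c\ \text{ on }T,\qquad T\cap\{|y|\le4\eta\}\subset N\cap\{|z'|\le4na\}.\tag{2.9}$$

**The function $u$.** Put
$$\psi=\frac1m\Big(4\log|y/3|+\log^+\frac bF\Big).$$
It is continuous on $T$, with $+\infty$ allowed, and $\psi\ge-C/m$ there. It is psh where $F>0$ and $0<|y|<3$. By (2.3), (2.6) and (2.9), on $T\cap\{|y|\le4\eta\}$ we have
$$m(\psi-h)=2\log\frac{|y|}{2\eta}+o(1)\qquad(d\to\infty).$$
So on $T$ we have $\psi<h$ for $|y|=\eta$, and $\psi>h$ for $|y|=4\eta$. Define $u=\min(\tilde u,0)$, where
$$\tilde u=\begin{cases}\max(\Phi,h)&\text{if }|y|\le\eta,\\ \max(\Phi,h,\psi)&\text{on }T\cap\{|y|\le4\eta\},\\ \max(\Phi,\psi)&\text{on }T\cap\{|y|\ge4\eta\},\\ \varphi&\text{elsewhere.}\end{cases}$$

These formulas fit together. On $T$ this follows from the strict inequalities just proved. At a point outside $T$ with $\eta\le|y|\le3/2$, either $\varphi\le0$ and $\Phi=\varphi\ge h$, or both $\varphi$ and $\Phi$ are positive. On the boundary of $T$ relative to $Z\cap\{|y|\ge\eta\}$, either $\Phi=0$ or $|y|=3$, so $u=0$. Thus $u$ is continuous, and near each point where it is negative it is a maximum of psh functions.

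Put $S=N\cup(T\cap\{\psi\le0\})$. Clearly $u\le\min(\varphi,0)$. Equality holds off $S$, because $\chi_1=\chi=0$ on $\{|y|\le\eta\}\setminus N$. On $S$ we have $u\ge-\max(\eta,C/m)\ge-\varepsilon$. Finally, $\psi>0$ on $T\cap E$ by the choice of $O$, so $S\subset O\setminus E$. This proves (i).

**Proof of (ii).** Let
$$Q=B^{-d}\big((z_{n-1}/a_{n-1})^d-p^dy/R\big)$$
be the last component of $P$. Fix $\beta$ with $e^{-\beta\eta^2/16}<\varepsilon$, and put $F'=|Q|^{\beta/(Md)}$. By (2.8), $F'<\varepsilon$ on $T$, which contains $S\setminus O'$.

On $Y$ the first term of $Q$ vanishes if $n\ge3$. If $n=2$, one of the two terms is at least twice the other for large $d$. In both cases $|Q|\ge c^d$ on $Y$. So $F'\ge c^{\beta/M}>1-\varepsilon$ there when $M$ is large.

**Proof of (iii).** For $\xi\in\mathbb C$ put $y=R\xi^m$. On the disc $\{\xi:|y|\le3\}$ define
$$f(\xi)=\big(p\xi,\ ap\xi^d,\ \dots,\ ap\xi^{d^{n-2}},\ y\big),\qquad p=p(y).$$
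For $n=2$ this means $f=(p\xi,y)$. The image lies in the interior of $Z$. We have $f(0)=0$, $P\circ f=0$ and $h\circ f=2\log|\xi|<0$. Also $f(\xi)=w_0$ whenever $y=2$.

We claim that $\Phi\circ f<0$. If $|y|\ge2\tau$, then $\chi=1$ at $f(\xi)$, so $\Phi=-\infty$. If $|y|<2\tau$ and $h>-3\tau$, then $f(\xi)\in W$, so $\Phi<h<0$. In the remaining case $|\xi|^2\le e^{-3\tau}$ and $y$ is exponentially small in $m$, so $\Phi\le\varphi<0$. This proves the claim.

Hence $u\circ f<0$ for $|y|\le\eta$. For $|y|\ge\eta$ we have $f(\xi)\in T$, and $u\circ f<0$ if $|y|<3$ and $b<F\circ f$. By (2.3) and (2.9),
$$\frac{F\circ f}b>\frac97\qquad\text{for }\eta\le|y|\le4\eta.\tag{2.10}$$

Let $V$ be the component containing $0$ of the open set
$$\{|y|<4\eta\}\cup\{|y|<3,\ b<F\circ f\}.$$
Then $u\circ f<0$ on $V$. On $\partial V$ we have $F\circ f\le b$, and $b>0$ there because $F(w_0)>0$.

The function $\ell=\log(F\circ f/b)$ is subharmonic in $V$ off the points where $y=2$, and $\ell\le0$ on $\partial V$. By (2.10) and the maximum principle, $V$ contains such a point. So $u(w_0)<0$, and $f(V)$ connects $0$ to $w_0$.

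The zeros of $y-2$ are simple. Therefore $g(f(\cdot),w_0)+\ell$ is bounded above near them and extends subharmonically to $V$. By the maximum principle it is nonpositive. Now (2.10) gives $g(f(\xi),w_0)\le\log\frac79$ on the circle $|y|=\eta$, and hence at $\xi=0$. Since $\log\frac79<-\frac14$, (iii) follows.

**Proof of (iv).** Near a point where $u<0$, the function $u$ is the maximum of some of
$$\varphi,\quad v-\varepsilon_2\chi,\quad\Phi_1,\quad h,\quad\frac4m\log|y/3|,\quad\frac1m\log\frac{|y/3|^4b}F.$$
We estimate the gradient of each at points where it attains the maximum, using $-1\le u<0$.

For $\varphi$, $v-\varepsilon_2\chi$ and $h$ the gradient is bounded by an absolute constant. The last two functions occur only on $T$. The last one attains the maximum only if $|y/3|^4b<F\le b$, and then $b,F\ge c$ by (2.9). So their gradients are bounded by $C$. Where $\Phi_1\ge-1$ we have $|P|\ge e^{-CMd}$, while $|\nabla P|\le C^d$. Altogether $|\nabla u|\le e^{Ld}$ with $L$ independent of $d$. As $Z$ is convex, $|u|\le e^{Ld}\sigma$.

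Choose $C_2\ge C_1$ such that $\psi\ge-C_2/m$ on $T$, and consider a point where $|u|>C_2/m$. It is not in $T$. If $\Phi_1$ attains the maximum there, then $\tau\le|y|\le\eta$ and $|h|\ge|u|$. By (2.5) and (2.7),
$$|\nabla q|/M\le\frac C{M|u|}\le\frac1{|u|}.$$
Hence $|\nabla(u^2)|$ is bounded by an absolute constant on $\{|u|>C_2/m\}$. Integrating along the segment to the nearest zero of $u$, we get $|u|\le A\sqrt\sigma$ wherever $|u|\ge2C_2/m$. Taking $L\ge2C_2$ completes the proof. ∎

*Proof of Theorem 3.* We construct admissible pairs $(E_j,F_j)$, starting from $(\emptyset,1)$. Suppose that $(E_{j-1},F_{j-1})$ is given.

Let $U$ be the rotation of the $(x,y)$-plane through a real angle $\vartheta\in(0,1/j)$, with $z'$ fixed. It preserves $Z$ and $\varphi$. By compactness, $(U^{-1}E_{j-1},F_{j-1}\circ U)$ is admissible if $\vartheta$ is small.

On $U^{\pm1}\Sigma$ we have $\varphi=0$ and $|y|=\sin\vartheta$, so these sets miss $\Gamma$. At $U^{-1}w_0$ we have $|x|=2\sin\vartheta$, $y=2\cos\vartheta$ and $p=\sin^2\vartheta$, so this point is not in $\Gamma$ either. It follows that
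$$Y=U^{-1}(\Sigma_0\cup\{w_0\}),\qquad O'=Z\setminus U^{-1}\Gamma$$
satisfy the hypotheses of Lemma 3. It also follows that $U\Gamma$ misses the zeros of $|y|^4b$ on $\Gamma$. So we can choose a compact neighbourhood $O\subset\{|x|^2+|y|^2<25\}$ of $\Gamma$ in $Z$, and a number $0<\varepsilon\le2^{-j}$, such that
$$|y/3|^4b\ge\varepsilon\ \text{ on }\Gamma\cap UO,\qquad(1-\varepsilon)F_{j-1}>\tfrac9{10}\ \text{ on }\Sigma_0\cup\{w_0\}.$$

Apply Lemma 3 to the rotated pair. By the hypothesis on $\omega$, there are arbitrarily large $d$ with
$$\omega(e^{-2Ld})\ge Ld^{1-n}.$$
Indeed, take $d=\lfloor|\log t|/(2L)\rfloor$, where $t$ is small and $\omega(t)|\log t|^{n-1}$ is large. Fix such a $d$. If $\sigma\le e^{-2Ld}$, the first bound in (iv) gives $|u|\le\sqrt\sigma$. Otherwise $Ld^{1-n}\le\omega(\sigma)$, and we use the second bound. Thus
$$|u|\le\max\big(\omega(\sigma),A\sqrt\sigma\big)\qquad\text{on }\{u<0\}.\tag{2.11}$$
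Put
$$u_j=u\circ U^{-1},\quad S_j=US,\quad w_j=Uw_0,\quad E_j=E_{j-1}\cup S_j,\quad F_j=F_{j-1}\cdot(F'\circ U^{-1}).$$
By (ii) and the choice of $\varepsilon$, the pair $(E_j,F_j)$ is admissible.

The compact sets $S_j$ are pairwise disjoint. So $\min_{j\le J}u_j$ coincides locally with one of the $u_j$, and is psh in the interior of the set where it is negative. As $|u_j|\le2^{-j}$ on $S_j$, these minima converge uniformly to a continuous function $u_\infty$ with the same property. Put
$$\rho=\max(u_\infty,|z'|^2-1),$$
and let $\Omega$ be the component of $\{\rho<0\}$ containing $0$. Since $\rho$ vanishes on $\partial Z$, this is a bounded hyperconvex domain with exhaustion function $\rho$.

By (iii), $w_j\in\Omega$ and $g(0,w_j)\le-1/4$. Also $w_j\to w_0$. Since $w_j\in S_j$, we have $|\rho(w_j)|\le2^{-j}$, so $w_0\in\partial\Omega$.

It remains to estimate $\rho$. Let $z\in\Omega$, choose $j$ with $u_\infty(z)=u_j(z)$, and let $z^*$ be a nearest point of $\partial\Omega$. If $|z'|=1$ at $z^*$, then
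$$-\rho(z)\le\min(1,2\delta(z))\le A\sqrt{\delta(z)}.$$
Otherwise $u_\infty(z^*)=0$, hence $u_j(z^*)=0$. Then (2.11) applies to $u_j$ with $\sigma\le\delta(z)$, and gives the required bound. ∎

Together with Theorem 2, this determines the critical index.

**Corollary 2.** *Let $n\ge2$. Property (0.1) holds on every bounded domain in $\mathbb C^n$ with $\alpha_l(\Omega)>n-1$. It fails, even pointwise, on some bounded hyperconvex domain with $\alpha_l(\Omega)=n-1$.*

*Proof.* The first assertion is contained in Theorem 2. For the second, apply Theorem 3 with $\omega(t)=|\log t|^{1-n}\log|\log t|$ for small $t$. The resulting domain has $\alpha_l\ge n-1$, and the first assertion excludes strict inequality. ∎

Within the critical index the two theorems leave a small gap. Theorem 2 applies to $\omega(t)=|\log t|^{1-n}(\log|\log t|)^{-\gamma}$ for $\gamma>n$, and Theorem 3 applies as soon as $\omega(t)|\log t|^{n-1}$ is unbounded near $0$. The rates in between, including $|\log t|^{1-n}$ itself, are not decided here.
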